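# A short proof of the Gross–Pitaevskii limit for rotating Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Seiringer proved that Gross–Pitaevskii theory gives the ground state energy and the condensate of a dilute rotating Bose gas. We give a short proof of their theorems, including hard-core interactions. The main step is an elementary inequality, valid for every bosonic state, that bounds the energy below by that of a mean-field Hamiltonian with bounded, $N$-independent one- and two-body terms. It requires no three-body collision estimate, no second moment estimate and no momentum cutoff in Dyson's lemma. We also prove the upper bound, Dyson's lemma and the quantum de Finetti theorem in the forms we need, so no many-body result is quoted.

## 1. Statement and background

### 1.1 Setting

We use units with $\hbar=2m=1$ and assume the following.

- $A\in L^2_{\rm loc}(\mathbb R^3;\mathbb R^3)$. Rotation corresponds to $A(x)=\frac12\Omega\wedge x$.
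- $0\le V\in L^1_{\rm loc}(\mathbb R^3)$, and $V(x)\to\infty$ as $|x|\to\infty$.
- $w:\mathbb R^3\to[0,\infty]$ is measurable and radial, and vanishes for $|x|>R_0$. Hard cores are allowed.

Put $D=-i\nabla+A$ and
$$q(u)=\int |Du|^2+V|u|^2,\qquad \mathcal Q=\{u\in L^2(\mathbb R^3):q(u)<\infty\}.$$
Let $h$ be the operator of the closed form $q$. The Hamiltonian
$$H_N=\sum_{i=1}^N h_i+\sum_{i<j}v_N(x_i-x_j),\qquad v_N(x)=N^2w(Nx),$$
is understood as a quadratic form on the symmetric functions in $L^2(\mathbb R^{3N})$. Its ground state energy is $E_0(N)$.

A *state* $\gamma_N$ is a density matrix on this symmetric subspace. Its energy per particle is $e(\gamma_N)=N^{-1}\operatorname{Tr}H_N\gamma_N$. Its reduced density matrices $\gamma_N^{(k)}$ are normalized to have trace one.

Call $f$ *admissible* if it is real and radial and $1-f$ is a compactly supported $H^1$ function. The scattering length $a$ of $w$ is given by
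$$4\pi a=\inf_{f\text{ admissible}}S(f),\qquad S(f)=\int|\nabla f|^2+\tfrac12wf^2. \tag{1}$$
This agrees with the usual definition through $(-\Delta+\frac12w)f=0$ and $f=1-a/|x|$ for $|x|>R_0$; see [15, Appendix C]. By scaling, $v_N$ has scattering length $a/N$.

The Gross–Pitaevskii (GP) functional is
$$\mathcal E(u)=q(u)+4\pi a\int|u|^4,$$
with $\mathcal E=+\infty$ outside $\mathcal Q$. Let $E^{\rm GP}$ be its infimum over $\|u\|_2=1$, and let $\mathcal M$ be the set of normalized minimizers.

An *approximate ground state* is a sequence of states with $e(\gamma_N)\to E^{\rm GP}$. Let $\Gamma$ be the set of trace-norm limits of $\gamma_N^{(1)}$ over all approximate ground states.

**Theorem 1.**

(a) $\displaystyle\lim_{N\to\infty}E_0(N)/N=E^{\rm GP}$.

(b) Every subsequence of an approximate ground state has a further subsequence along which
$$\gamma_N^{(k)}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\quad\text{in trace norm, for every }k, \tag{2}$$
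where $\mu$ is a Borel probability measure on $\mathcal M$.

(c) $\Gamma$ is compact and convex. Its extreme points are exactly the projections $|u\rangle\langle u|$ with $u\in\mathcal M$. Every element of $\Gamma$ is the barycenter of a Borel probability measure on these projections.

### 1.2 Previous proofs

Parts (a) and (c) are Theorems 1 and 2 of Lieb and Seiringer [13]. Part (b), for general $k$, is due to Nam, Rougerie and Seiringer [19]. The energy upper bound is due to Seiringer [24]. The case $A=0$ was settled earlier in [16, 12], building on [5, 17].

The known lower bounds for general $A$ start from a generalized Dyson lemma [14]. It spends the high-momentum kinetic energy to replace $v_N$ by a softer potential $U$ of range $R\ll N^{-1/3}$. The new interaction acts only when no third particle is nearby. Removing this restriction requires a bound on
$$N\,\big\langle U(x_1-x_2)\,\mathbf 1(|x_2-x_3|<2R)\big\rangle. \tag{3}$$
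One must then take a mean-field limit for $U$, which is still singular.

- Lieb and Seiringer [13] bound (3) by path integrals and heat kernel estimates, after adjusting the particle number. They treat $U$ by coherent states and a long series of operator bounds.
- Nam, Rougerie and Seiringer [19] give the simplest complete proof that I know of. They prove a lower bound on the *square* of an auxiliary many-body Hamiltonian and use it both for (3) and for a de Finetti argument. This needs $|A|^2/V\to0$ at infinity, a condition they remove by a separate argument.
- Nam, Ricaud and Triay [18] treat three-body forces by combining a collision estimate like that of [13] with repeated use of Dyson's lemma. They note in an appendix that the iteration also simplifies the two-body problem.

In [13] and [19] the key estimates concern exact ground states. Convergence of approximate ground states is therefore obtained by treating perturbed Hamiltonians as well. See [22] for a survey. The recent works [4, 21] treat the torus without rotation.

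### 1.3 What is new

The operator $h$ has an orthonormal eigenbasis $(\varphi_n)$, with eigenvalues $0\le\lambda_1\le\lambda_2\le\dots\to\infty$. Let $P_d$ be the projection onto the span of $\varphi_1,\dots,\varphi_d$, and let
$$g_L(x)=(2\pi L^2)^{-3/2}e^{-|x|^2/2L^2}.$$
The contribution of this paper is the following inequality and its proof.

**Proposition 2.** Fix $d\in\mathbb N$ and $L>0$. There is a sequence $\varepsilon_N\to0$ such that, for large $N$, every state $\gamma_N$ with $e=e(\gamma_N)<\infty$ satisfies
$$e\ \ge\ \operatorname{Tr}\big[hP_d\,\gamma_N^{(1)}\big]+4\pi a\operatorname{Tr}\big[g_L(x_1-x_2)\,\gamma_N^{(2)}\big]-\varepsilon_N(1+e). \tag{4}$$

The idea is to *smooth the interaction before removing the restriction on third particles*. Restricted to the isolated particles, a Gaussian interaction is still a positive definite quadratic form. It can therefore be widened to a fixed scale $L$ at no cost. The interaction is then bounded, so restoring the other particles costs only a constant times their expected fraction. The one-body Sobolev inequality shows that this fraction is small. The quantity (3) never appears.

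The operators on the right of (4) are bounded and independent of $N$, so no singular mean-field limit remains. Since (4) holds for all states, it gives convergence of the energy and of the states together. It also needs no growth condition on $A$, whereas [13, 19] assume one.

The individual tools are classical. Splitting the kinetic energy between small balls and their complement is an idea of Lieb and Seiringer [12]. The use of positive definiteness goes back to Onsager [20]. The use of the de Finetti theorem follows [10, 19].

### 1.4 Standard facts used

Besides textbook analysis, we use three one-body facts.

1. For $u\in\mathcal Q$ we have $|u|\in H^1$ and $|\nabla|u||\le|Du|$ almost everywhere. With Sobolev's inequality, this diamagnetic inequality gives $\|u\|_6^2\le Cq(u)$ [11, Theorems 7.21 and 8.3].
2. $C_c^\infty(\mathbb R^3)$ is dense in $\mathcal Q$ for the norm $(\|u\|_2^2+q(u))^{1/2}$ [25].
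3. The embedding $\mathcal Q\subset L^2$ is compact, that is, $h$ has compact resolvent [2].

For a finite positive measure $\nu$ on $\mathbb R^3$, with $\hat\nu(p)=\int e^{-ip\cdot x}d\nu(x)$, put
$$G_L(\nu)=\iint g_L(x-y)\,d\nu(x)\,d\nu(y)=\frac1{(2\pi)^3}\int e^{-L^2|p|^2/2}\,|\hat\nu(p)|^2\,dp. \tag{5}$$
The second expression shows that $G_L(\nu)$ is nonincreasing in $L$.

## 2. The lower bound

We need only the original form of Dyson's lemma [5, 17].

**Lemma 3.** Let $R\ge2R_0/N$, and let $U$ be the uniform probability density on $\{R/2<|x|<R\}$. For real $F\in H^1(\mathbb R^3)$,
$$\int_{|x|<R}|\nabla F|^2+\tfrac12v_NF^2\ \ge\ \frac{4\pi a}N\int UF^2.$$

*Proof.* For almost every $\omega\in\mathbb S^2$, the radial function $x\mapsto F(|x|\omega)$ is in $H^1$. Fix such an $\omega$ and $r\in(R/2,R)$. If $F(r\omega)\neq0$, then
$$f(x)=F\big(\min(|x|,r)\,\omega\big)/F(r\omega)$$
is admissible. Since $v_N$ vanishes for $|x|\ge r$, the variational principle (1) for $v_N$ gives
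$$\int_0^R\Big(|\partial_sF(s\omega)|^2+\tfrac12v_N(s\omega)F(s\omega)^2\Big)s^2\,ds\ \ge\ \frac aN\,F(r\omega)^2.$$
This also holds if $F(r\omega)=0$. Integrate over $\omega$, and then over $r$ against the probability measure $4\pi U(r)r^2dr$. ∎

### Proof of Proposition 2

Inequality (4) is affine in the state, so we may assume $\gamma_N=|\Psi\rangle\langle\Psi|$. Write $\mathbb E$ and $\mathbb P$ for expectation and probability with respect to $|\Psi|^2$. In this proof, constants $C$ depend only on $a$.

Choose
$$\delta=\frac1{\log N},\qquad R=\Big(\frac\delta N\Big)^{1/3},\qquad \ell=\delta^2.$$
Take $N$ so large that $R\ge2R_0/N$ and $\ell\le L$.

Write $Y=(x_2,\dots,x_N)$ and $\psi=\Psi(\cdot,Y)$. Then $\psi\in\mathcal Q$ for almost every $Y$. By symmetry,
$$e=\int\Big[q(\psi)+\frac12\sum_{j\ge2}\int v_N(x-x_j)|\psi(x)|^2dx\Big]dY. \tag{6}$$
In particular, $m(\psi):=\|\psi\|_2^2+q(\psi)$ satisfies $\int m(\psi)\,dY\le1+e$.

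Define
$$B=\bigcup_{j\ge2}B(x_j,2R),\qquad J=\{j\ge2:\ |x_j-x_k|\ge2R\text{ for all }k\ge2,\ k\ne j\},$$
where the balls are open. Both sets depend only on $Y$, and $|B|\le\frac{32\pi}{3}NR^3\le34\delta$. Steps 1–3 are one-body estimates at fixed $Y$.

**Step 1. Outside $B$ we recover the one-body energy.**

Let $Tu=(Du,V^{1/2}u)$, so that $q(u)=\|Tu\|_2^2$. Put $\chi=P_d\psi$. Then
$$\langle T\chi,T\psi\rangle=\|T\chi\|_2^2=\langle\psi,hP_d\psi\rangle.$$
By Cauchy–Schwarz, $\|\mathbf 1_BT\chi\|_2\le\eta_N\|\psi\|_2$, where
$$\eta_N^2=\sup_{|Z|\le34\delta}\int_Z\sum_{n\le d}|T\varphi_n|^2.$$
The integrand is a fixed $L^1$ function, so $\eta_N\to0$.

Integrating $|T\psi|^2\ge2\operatorname{Re}\big(\overline{T\chi}\cdot T\psi\big)-|T\chi|^2$ over $B^c$ gives
$$\begin{aligned}\int_{B^c}|T\psi|^2&\ge2\operatorname{Re}\langle T\chi,T\psi\rangle-\|T\chi\|_2^2-2\|\mathbf 1_BT\chi\|_2\|T\psi\|_2\\&\ge\langle\psi,hP_d\psi\rangle-\eta_N\,m(\psi).\end{aligned}\tag{7}$$

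**Step 2. Inside $B$ we recover the scattering length.**

The balls $B(x_j,R)$ with $j\in J$ are disjoint and contained in $B$. Apply the diamagnetic inequality and Lemma 3 to $|\psi|$ in each of them. Since $V$ and $v_N$ are nonnegative,
$$\int_B|T\psi|^2+\frac12\sum_{j\ge2}\int v_N(x-x_j)|\psi|^2\ \ge\ 4\pi a\int W|\psi|^2, \tag{8}$$
where $W(x)=N^{-1}\sum_{j\in J}U(x-x_j)$. By disjointness,
$$0\le W\le\frac C{NR^3}=\frac C\delta.$$

**Step 3. Smoothing from scale $R$ to scale $\ell$.**

The density $\rho=|\psi|^2$ satisfies $\|\nabla\rho\|_1\le2\|\psi\|_2\|\nabla|\psi|\|_2\le m(\psi)$. Averaging $\|\rho-\rho(\cdot-z)\|_1\le|z|\,\|\nabla\rho\|_1$ against $g_\ell(z)$ gives
$$\|\rho-g_\ell*\rho\|_1\le C\ell\,m(\psi).$$
Also, $U$ is a probability density supported in $\{|x|\le R\}$, so
$$\|g_\ell*U-g_\ell\|_\infty\le R\|\nabla g_\ell\|_\infty\le CR\ell^{-4}.$$
Using these two bounds in turn,
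$$\begin{aligned}\int W\rho&\ge\int(g_\ell*W)\rho-C\frac\ell\delta\,m(\psi)\\&\ge\frac1N\sum_{j\in J}\int g_\ell(x-x_j)\rho(x)\,dx-C\Big(\frac\ell\delta+\frac R{\ell^4}\Big)m(\psi).\end{aligned}\tag{9}$$

Insert (7)–(9) into (6). This yields
$$e\ \ge\ \operatorname{Tr}\big[hP_d\gamma_N^{(1)}\big]+4\pi a\,X-C\Big(\eta_N+\frac\ell\delta+\frac R{\ell^4}\Big)(1+e), \tag{10}$$
where
$$X=\mathbb E\,\frac1N\sum_{j\in J}g_\ell(x_1-x_j).$$

**Step 4. From scale $\ell$ to scale $L$, by positivity.**

Consider the set of isolated particles in the full configuration,
$$I=\{j\in\{1,\dots,N\}:\ |x_j-x_k|\ge2R\text{ for all }k\ne j\}.$$
Let $\nu$ be the measure that puts mass $1/N$ at each $x_j$. Let $\nu_I$ put mass $1/N$ at each $x_j$ with $j\in I$.

Since $I\setminus\{1\}\subset J$ and $|\Psi|^2$ is symmetric,
$$X+\frac{g_\ell(0)}N\ \ge\ \mathbb E\,\frac1N\sum_{j\in I}g_\ell(x_1-x_j)=\mathbb E\,\frac1{N^2}\sum_{i=1}^N\sum_{j\in I}g_\ell(x_i-x_j).$$
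Drop the terms with $i\notin I$, which are nonnegative, and use the monotonicity in (5). We get
$$X+\frac{g_\ell(0)}N\ \ge\ \mathbb E\,G_\ell(\nu_I)\ \ge\ \mathbb E\,G_L(\nu_I). \tag{11}$$

**Step 5. Restoring the non-isolated particles.**

At most $2N(N-|I|)$ ordered pairs have an index outside $I$. Hence
$$G_L(\nu_I)\ge G_L(\nu)-2g_L(0)\,\big(1-|I|/N\big).$$
Particle 1 is not isolated exactly when $x_1\in B$. By symmetry and the inequalities of Hölder and Sobolev,
$$\mathbb E\big(1-|I|/N\big)=\mathbb P(x_1\in B)=\int\!\!\int_B|\psi|^2\,dx\,dY\le\int|B|^{2/3}\|\psi\|_6^2\,dY\le C\delta^{2/3}e.$$
Finally,
$$\mathbb E\,G_L(\nu)=\frac{N-1}N\,\mathbb E\,g_L(x_1-x_2)+\frac{g_L(0)}N\ \ge\ \operatorname{Tr}\big[g_L(x_1-x_2)\gamma_N^{(2)}\big].$$

These three estimates, together with (10) and (11), prove (4) with
$$\varepsilon_N=C\Big(\eta_N+\frac\ell\delta+\frac R{\ell^4}+\frac1{N\ell^3}+\frac{\delta^{2/3}}{L^3}\Big).$$
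Every term tends to zero, because $\delta=(\log N)^{-1}$, $\ell=(\log N)^{-2}$ and $R\le N^{-1/3}$. ∎

## 3. The upper bound

We use a Jastrow trial state [9]; compare [3, Section 2]. We cut off the correlations at a fixed multiple of $1/N$. The state is then close *in norm* to a product state, so no cancellation between numerator and denominator is needed.

**Lemma 4.** For every normalized $u\in\mathcal Q$ there are states $\gamma_N$ such that $\limsup e(\gamma_N)\le\mathcal E(u)$ and $\gamma_N^{(1)}\to|u\rangle\langle u|$ in trace norm.

*Proof.* First let $u\in C_c^\infty$, and let $f$ be admissible with $S(f)<\infty$. Replacing $f$ by $\min(|f|,1)$ does not increase $S(f)$, so assume $0\le f\le1$. Put
$$f_N(x)=f(Nx),\qquad F=\prod_{i<j}f_N(x_i-x_j),\qquad\Phi_N=F\,u^{\otimes N}.$$
The function $\Phi_N$ is symmetric. Implicit constants below depend on $u$ and $f$.

Since $(1-F)^2\le1-F\le\sum_{i<j}\big(1-f_N(x_i-x_j)\big)$,
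$$\|\Phi_N-u^{\otimes N}\|_2^2\le N^2\|u\|_\infty^2\|1-f_N\|_1=O(N^{-1}). \tag{12}$$

For the kinetic energy, bound every undifferentiated factor $f_N$ by one:
$$|D_1\Phi_N|^2\le\Big(|Du(x_1)|+|u(x_1)|\sum_{j\ge2}|\nabla f_N(x_1-x_j)|\Big)^2\prod_{k\ge2}|u(x_k)|^2.$$
Uniformly in $x_1$,
$$\sum_{j\ge2}\int|\nabla f_N(x_1-x_j)|\,|u(x_j)|^2dx_j\le N\|u\|_\infty^2\|\nabla f_N\|_1=O(N^{-1}).$$
So when we expand the square and integrate, the cross terms containing $Du$ contribute $O(N^{-1})$. The cross terms with two different indices $j$ contribute $O(N^{-2})$.

In the potential terms use $F\le1$ and $F\le f_N(x_1-x_j)$. With $s_N=|\nabla f_N|^2+\frac12v_Nf_N^2$, we obtain
$$\begin{aligned}\frac{\langle\Phi_N,H_N\Phi_N\rangle}N&\le q(u)+N\iint s_N(x-y)|u(x)|^2|u(y)|^2\,dx\,dy+O(N^{-1})\\&\le q(u)+S(f)\|u\|_4^4+O(N^{-1}).\end{aligned}$$
The last step uses Young's inequality and $N\|s_N\|_1=S(f)$. By (12), $\|\Phi_N\|_2\to1$, and the one-particle density matrix of $\Phi_N/\|\Phi_N\|_2$ tends to $|u\rangle\langle u|$ in trace norm.

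For general $u$, choose normalized $u_n\in C_c^\infty$ with $u_n\to u$ in $\mathcal Q$, and hence in $L^4$. Choose $f_n$ with $S(f_n)\to4\pi a$. Use the states built from $(u_n,f_n)$, with $n=n(N)\to\infty$ slowly enough. ∎

## 4. The quantum de Finetti theorem

The next lemma is a standard form of the theorem of Størmer and Hudson–Moody [26, 8]; see [10]. For completeness we give the coherent-state proof, following the approach of Ammari and Nier [1]. It does not involve the interaction.

**Lemma 5.** Let $\gamma_N$ be states, defined along a sequence $N\to\infty$, with $\operatorname{Tr}h\gamma_N^{(1)}\le K$. Then (2) holds along a subsequence, for some Borel probability measure $\mu$ on the unit sphere of $L^2(\mathbb R^3)$.

*Proof.* Choose $M=M(N)\to\infty$ so slowly that $N^{-1}\sum_{n\le M}(1+\lambda_n)\to0$. Regard $\gamma_N$ as a state on the bosonic Fock space, and let $c_n$ be the annihilation operator of $\varphi_n$.

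For $z\in\mathbb C^M$, let $\Pi(z)$ be the projection onto the coherent state $e^{-|z|^2/2+\sum z_nc_n^*}|0\rangle$ of the first $M$ modes, tensored with the identity on the other modes. Then
$$c_n\Pi(z)=z_n\Pi(z)\quad(n\le M),\qquad\pi^{-M}\int\Pi(z)\,dz=1.$$
Let $\mu_N$ be the law of $u=N^{-1/2}\sum_{n\le M}z_n\varphi_n$ under the probability measure $\pi^{-M}\operatorname{Tr}[\gamma_N\Pi(z)]\,dz$. Write $u_n=\langle\varphi_n,u\rangle$. For indices at most $M$,
$$\begin{aligned}\int u_{m_1}\cdots u_{m_k}\overline{u_{n_1}\cdots u_{n_k}}\,d\mu_N&=N^{-k}\operatorname{Tr}\big[\gamma_N\,c_{m_1}\cdots c_{m_k}c_{n_k}^*\cdots c_{n_1}^*\big]\\&=\big\langle\varphi_{m_1}\otimes\dots\otimes\varphi_{m_k},\,\gamma_N^{(k)}\varphi_{n_1}\otimes\dots\otimes\varphi_{n_k}\big\rangle+O_k(N^{-1}).\end{aligned}\tag{13}$$
The second line follows by normal ordering.

For $k=1$ the exact formula is $\int|u_n|^2d\mu_N=\langle\varphi_n,\gamma_N^{(1)}\varphi_n\rangle+1/N$. Since $\operatorname{Tr}(1-P_M)\gamma_N^{(1)}\le K/\lambda_{M+1}\to0$, this gives
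$$\int q(u)\,d\mu_N\le K+o(1),\qquad\int\|u\|_2^2\,d\mu_N\to1. \tag{14}$$
On the $j$-particle sector, $\sum_{n\le M}c_nc_n^*\le j+M$. The first line of (13) therefore gives, for each $k$,
$$\int\|u\|_2^{2k}\,d\mu_N\le\Big(\frac{N+M+k}N\Big)^k\to1. \tag{15}$$

By (14) and the compactness of $\mathcal Q\subset L^2$, the measures $\mu_N$ are tight on $L^2$. By Prokhorov's theorem, a subsequence converges weakly to a probability measure $\mu$. The bound (15) gives uniform integrability, so the moments in (13) and the moments of $\|u\|_2^2$ converge. In particular $\int\|u\|_2^2d\mu=1$ and $\int\|u\|_2^4d\mu\le1$. Hence $\|u\|_2=1$ for $\mu$-almost every $u$.

Now (13) shows that all matrix elements in (2) converge, and the limit has trace one. This implies convergence in trace norm. Indeed, for any density matrix $\sigma$ and the finite-rank projection $P=P_d^{\otimes k}$, Cauchy–Schwarz gives
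$$\operatorname{Tr}|\sigma-P\sigma P|\le2(1-\operatorname{Tr}P\sigma)^{1/2}.$$
Apply this to both sides of (2), and let first $N\to\infty$ and then $d\to\infty$. ∎

## 5. Proof of Theorem 1

**Parts (a) and (b).** Define continuous, nonnegative functionals on $L^2$ by
$$\mathcal E_d(u)=\langle u,hP_du\rangle+4\pi a\,G_{1/d}\big(|u|^2dx\big).$$
By the spectral theorem, (5) and Plancherel's theorem, $\mathcal E_d(u)$ increases to $\mathcal E(u)$ for every $u\in L^2$.

Take any states with $e(\gamma_N)\to e_*<\infty$ along some sequence $N\to\infty$. Since $\operatorname{Tr}h\gamma_N^{(1)}\le e(\gamma_N)$, Lemma 5 gives a subsequence and a measure $\mu$ satisfying (2). Passing to the limit in (4), with $L=1/d$, yields $e_*\ge\int\mathcal E_d\,d\mu$. By monotone convergence,
$$e_*\ \ge\ \int\mathcal E(u)\,d\mu(u)\ \ge\ E^{\rm GP}. \tag{16}$$

Lemma 4 gives $\limsup E_0(N)/N\le E^{\rm GP}$. Applying (16) to states with $e_*=\liminf E_0(N)/N$ proves (a).

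For an approximate ground state, $e_*=E^{\rm GP}$. Then (16) forces $\mathcal E(u)=E^{\rm GP}$ for $\mu$-almost every $u$. This proves (b), and also shows that $\mathcal M$ is nonempty.

**Part (c).** The functional $\mathcal E=\sup_d\mathcal E_d$ is lower semicontinuous on $L^2$, so $\mathcal M$ is closed. It is bounded in $\mathcal Q$, and hence compact in $L^2$. Thus
$$\mathcal P=\{|u\rangle\langle u|:u\in\mathcal M\}$$
is compact in trace norm.

Let $\mathcal K$ be the closed convex hull of $\mathcal P$. As for any compact subset of a Banach space, this hull is compact, it consists of the barycenters of Borel probability measures on $\mathcal P$, and its extreme points lie in $\mathcal P$ [23, Theorems 3.20, 3.25 and 3.28]. Conversely, every point of $\mathcal P$ is extreme, because rank-one projections are extreme among all density matrices. It remains to show that $\Gamma=\mathcal K$.

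By (b), $\Gamma\subset\mathcal K$. By Lemma 4 and (a), $\mathcal P\subset\Gamma$. The set $\Gamma$ is convex, because a convex combination of approximate ground states is again one.

Finally, $\Gamma$ is closed. Suppose $\sigma_n\in\Gamma$ and $\sigma_n\to\sigma$, and choose approximate ground states $(\gamma_{N,n})_N$ with $\gamma_{N,n}^{(1)}\to\sigma_n$. If $n(N)\to\infty$ slowly enough, then $\gamma_{N,n(N)}$ is an approximate ground state whose one-particle density matrix tends to $\sigma$. Hence $\mathcal K\subset\Gamma$. ∎

By (b), the set $\Gamma$ does not change if its definition allows limits along subsequences, or weak-$*$ limits. If the GP minimizer $u$ is unique up to a phase, then (b) gives complete condensation: $\gamma_N^{(k)}\to|u^{\otimes k}\rangle\langle u^{\otimes k}|$ along the full sequence. This is the picture proposed by Gross [6] and Pitaevskii [7].
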